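\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leray}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\vsl}{v_{sl}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
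\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{[#1]_{\ell}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[On the origin of mutual friction]{On the origin of mutual friction: the 3D two-fluid HVBK equations as a limit of the Pitaevskii model with short-range coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Superfluid helium is described at small scales by Pitaevskii's system, in which a nonlinear Schr\"odinger equation exchanges mass and momentum with a viscous normal fluid. At large scales it is described by the Hall-Vinen-Bekarevich-Khalatnikov (HVBK) equations, in which the two fluids interact through a phenomenological mutual friction. We derive the second description from the first on $\T^3$. The micro-scale model has a Ginzburg-Landau potential, and its coupling is averaged over a length that tends to zero but is much larger than the vortex cores. For arbitrary wavefunctions and velocities of bounded energy, we construct solutions with positive normal density and show that they converge, along a subsequence and on any time interval, to a dissipative solution of the HVBK equations. For well-prepared data, the limit is the regular HVBK solution for as long as the latter exists, and we prove that it exists locally in time. Both friction coefficients are computed, and the friction force is identified as the weak limit of the mass transfer rate times the superfluid velocity.
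\end{abstract}

\maketitle

\section{Introduction and mathematical model} \label{intro}

The purpose of this article is to connect two descriptions of superfluid helium at positive temperature. In the micro-scale model of Pitaevskii~\cite{Pit59}, the superfluid is a wavefunction $\psi$, whose zeros are the quantized vortex lines, and the normal fluid has density $\rho$, velocity $u$, and pressure $q$. With $\pp=-i\hbar\nabla$, the equations that we study on $\T^3=\R^3/\Z^3$ are
\begin{align}
i\hbar\partial_t\psi+i\lambda B\psi&=H\psi:=\frac12\pp^2\psi+\frac{\abs{\psi}^2-1}{\veps^2}\psi, \tag{c-NLS}\label{NLS}\\
B&=H-\avg{u}\cdot\pp+\frac12\avg{\abs{u}^2}-\frac{\avg{\rho}-\rho_n}{\delta^2}, \tag{CPL}\label{CPL}\\
\partial_t\rho+\nabla\cdot(\rho u)&=\avg{\Gamma},\qquad \Gamma:=\frac{2\lambda}{\hbar}\Re(\bar\psi B\psi), \tag{c-CON}\label{CON}\\
\partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla q-\nu\Delta u&=\avg{F},\qquad F:=-2\lambda\Im(\nabla\bar\psi B\psi), \tag{c-NSE}\label{NSE}\\
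\nabla\cdot u&=0, \tag{DIV}\label{DIV}
\end{align}
with the initial conditions
\begin{equation}
\psi(0)=\psi^0,\qquad u(0)=u^0,\qquad \rho(0)=\rho_n . \tag{INI}\label{INI}
\end{equation}
The equilibrium densities of the two phases are $1$ and the constant $\rho_n>0$. The viscosity is $\nu>0$, and $\lambda>0$ is the strength of the coupling. The functions $\Gamma$ and $F$ are the rates at which mass and momentum pass to the normal fluid. The bracket denotes an average over the length $\ell$,
\[
\avg{f}=\eta_\ell*f,\qquad \eta_\ell=\ell^{-3}\eta(\cdot/\ell),
\]
where $\eta\ge0$ is a fixed even Schwartz function with $\int\eta=1$ whose Fourier transform is supported in the unit ball.

This system differs from the one studied by Jang, Jayanti, and Kukavica~\cite{JJKa,JJKb} in three ways. First, there is no linear drag. Second, the internal energy is
\[
\frac{(\abs{\psi}^2-1)^2}{2\veps^2}+\frac{(\rho-\rho_n)^2}{2\delta^2}
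\]
instead of a power of $\abs{\psi}$. Pitaevskii's derivation allows the internal energy to depend on both densities, and this choice sustains a condensate in which vortices can live. Third, the coupling has a finite range: mass and momentum released by the condensate are absorbed by the normal fluid within a distance of order $\ell$, which plays the role of a mean free path. Pitaevskii's pointwise coupling is the case $\ell=0$. The averaging is a change of the model, and we discuss it in Remark~\ref{rem:range}. It preserves the conservation of total mass and momentum, as well as the energy law.

At scales much larger than the distance between vortices, one uses instead the equations of Hall and Vinen~\cite{HV56} and Bekarevich and Khalatnikov~\cite{BK61}; see also~\cite{Hol01}. For the superfluid velocity $v_s$ and the normal velocity $v_n$, they read
\begin{equation}\tag{HVBK}\label{HVBK}
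\begin{aligned}
\partial_tv_s+v_s\cdot\nabla v_s+\nabla q_s&=\beta\,\Omega\cdot\nabla\xi-F_{ns},&\qquad \nabla\cdot v_s&=0,\\
\rho_n(\partial_tv_n+v_n\cdot\nabla v_n)+\nabla q_n-\nu\Delta v_n&=F_{ns},&\qquad \nabla\cdot v_n&=0,
\end{aligned}
\end{equation}
where $\Omega=\curl v_s$, $\xi=\Omega/\abs{\Omega}$, and $\beta>0$ measures the tension of the vortex lines. The \emph{mutual friction} is
\begin{equation}\tag{MF}\label{MF}
F_{ns}=\alpha\,\xi\times\big(\Omega\times(v_n-\vsl)\big)+\alpha'\,\Omega\times(v_n-\vsl),\qquad \vsl:=v_s+\beta\curl\xi .
\end{equation}
In applications, the coefficients $\alpha$ and $\alpha'$ are taken from experiments. The question addressed here is whether \eqref{HVBK} and \eqref{MF} follow from the micro-scale dynamics. The need for a description of superfluidity that is consistent across length scales is emphasized in~\cite{JJKa,Jay24}.

So far, the two models have been analyzed separately. For the Pitaevskii model, Jayanti and Trivisa proved local existence and uniqueness results~\cite{JT22a,JT22b}, and global solutions for small data were obtained in 2D~\cite{JJKa} and in 3D~\cite{JJKb}. The main obstacle in these works is that $\Gamma$ has no sign, so that $\rho$ may lose its positivity. In the small-data results, the superfluid mass decays to zero. A model with one-way coupling was treated by Antonelli and Marcati~\cite{AM15}. For the HVBK equations, global regularity is known in 2D when both fluids are viscous~\cite{JT21}. In 3D, Jayanti~\cite{Jay24} constructed local analytic solutions of the inviscid system without the tension term, assuming that $\Omega$ does not vanish.

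The closest results on the passage between scales concern a single Ginzburg-Landau equation, with no normal fluid. In the plane, the motion of finitely many vortices under the damped flow was derived in~\cite{KMMS09,Mio09}. Mean-field limits for planar dissipative flows are due to Serfaty~\cite{Ser17} and to Duerinckx and Serfaty~\cite{DS18}. In 3D, Serfaty~\cite{Ser17} obtained the Euler equations from the Gross-Pitaevskii equation when the number of vortices is much larger than $\abs{\log\veps}$. Neither tension nor friction appears in that limit. When the number of vortices is of order $\abs{\log\veps}$, Baldo, Jerrard, Orlandi, and Soner~\cite{BJOS12} proved that the static energy $\Gamma$-converges to a functional of the form $\int\frac12\abs{v}^2+\beta\abs{\curl v}$. For individual filaments in the Gross-Pitaevskii equation, see~\cite{dPJMW26} and references therein. We know of no derivation of the two-fluid system \eqref{HVBK}--\eqref{MF} from a model with a wavefunction and a dynamic normal fluid.

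In this work, we give such a derivation. We fix $\rho_n,\nu,\beta,\gamma>0$, set $L=\abs{\log\veps}$, and let $\veps\to0$ with
\begin{equation}\label{scaling}
\hbar=\frac{2\beta}{L},\qquad \lambda=\frac{\gamma}{L},\qquad \ell\to0,\qquad \frac{\delta}{\ell^4}\to0,\qquad \frac{\abs{\log\delta}}{L}\to0 .
\end{equation}
For instance, one may take $\ell=L^{-1}$ and $\delta=L^{-5}$. We show that the solutions of \eqref{NLS}--\eqref{DIV} converge to solutions of \eqref{HVBK}--\eqref{MF} with
\begin{equation}\label{coefficients}
\alpha=\frac{\gamma}{1+\gamma^2},\qquad \alpha'=\frac{\gamma^2}{1+\gamma^2}.
\end{equation}
The data need not be small or symmetric, and we make no assumption on the shape or the separation of the individual vortex lines. The relations \eqref{scaling} and \eqref{coefficients} are in force throughout the paper.

The results are stated and discussed in Section~\ref{sec:results}. Section~\ref{sec:apriori} contains the a priori estimates and the control of the density. In Section~\ref{sec:quant}, we turn the quantization of circulation into a lower bound for the energy, which is used in Section~\ref{sec:limit} to pass to the limit. The limit is identified in Section~\ref{sec:relative}. Regular solutions of \eqref{HVBK} and well-prepared data are constructed in Section~\ref{sec:regular}.

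\subsection{Notation}
We write $Q_T=(0,T)\times\T^3$ and $\kappa=2\lambda/\hbar=\gamma/\beta$. The subscripts $t$ and $x$ on a function space refer to $(0,T)$ and $\T^3$, and the subscript $d$ indicates divergence-free fields. The Leray projector is $\Leray$, and $\Pi_n$ is the projection onto the Fourier modes $\abs{k}\le n$. The space of finite measures on $\T^3$ is $\mathcal M_x$. Convergence of measures on $Q_T$ is tested against $C_c(Q_T)$. For a vector $Y$, we set $Y_\perp=Y-(Y\cdot\xi)\xi$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of $\veps$.

The energy density, the current, and the truncated current of the superfluid are
\[
e=\frac12\abs{\pp\psi}^2+\frac{(\abs{\psi}^2-1)^2}{2\veps^2},\qquad j=\hbar\Im(\bar\psi\nabla\psi),\qquad w=\frac{j}{\max\{1,\abs{\psi}^2\}} .
\]
Away from the vortex cores, $w$ is the superfluid velocity. We shall also use the large parameters
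\begin{equation}\label{Lambda}
\Lambda=(L/\delta)^{20},\qquad N=\Lambda^{1/2}.
\end{equation}
By \eqref{scaling}, $\log\Lambda=o(L)$, so $\veps\Lambda^m\to0$ for every $m$.

\section{Main results and discussion}\label{sec:results}

\subsection{Weak solutions and the convergence theorem}
The total energy of the micro-scale system is
\[
E(t)=\int_{\T^3}\Big(e+\frac12\rho\abs{u}^2+\frac{(\rho-\rho_n)^2}{2\delta^2}\Big)\,dx .
\]

\begin{mydef}[Weak solutions]\label{def:weak}
Let $\psi^0\in H^1(\T^3)$ and $u^0\in L^2_d(\T^3)$. We call $(\psi,u,\rho)$ a weak solution on $[0,T]$ if
\begin{enumerate}[(i)]
\item $\psi\in L^2_tH^2_x\cap H^1_tL^2_x$, $u\in L^\infty_tL^2_{d,x}\cap L^2_tH^1_x$, and $\frac12\rho_n\le\rho\le2\rho_n$,
\item \eqref{NLS}--\eqref{DIV} and \eqref{INI} hold in the sense of distributions, with divergence-free test fields in \eqref{NSE}, and
\item for a.e.\ $t\in(0,T)$,
\begin{equation}\label{energy}
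E(t)+\int_0^t\big(\nu\norm{\nabla u}_{L^2_x}^2+\kappa\norm{B\psi}_{L^2_x}^2\big)\le E(0).
\end{equation}
\end{enumerate}
\end{mydef}

\begin{thm}[Existence for large data]\label{thm:existence}
For all $M,T>0$ there is $\veps_0>0$ with the following property. If $\veps<\veps_0$ and $E(0)\le M$, then there exists a weak solution on $[0,T]$ satisfying $\norm{\rho-\rho_n}_{L^\infty(Q_T)}\le C_{M,T}\,\delta\ell^{-4}$.
\end{thm}

A solution of \eqref{HVBK}--\eqref{MF} is called \emph{regular} on $[0,T]$ if $v_s\in C^3$, $v_n\in C^2$, and $\Omega\ne0$ on $[0,T]\times\T^3$. We say that data $(\psi^0_\veps,u^0_\veps)$ are \emph{well prepared} for $(v_s^0,v_n^0)$ if
\begin{equation}\label{prepared}
u_\veps^0\to v_n^0\ \text{in }L^2_x,\qquad j(\psi^0_\veps)\to v_s^0\ \text{in }\mathcal D',\qquad \limsup_{\veps\to0}\int_{\T^3}e(\psi_\veps^0)\le\int_{\T^3}\frac12\abs{v_s^0}^2+\beta\abs{\curl v_s^0}.
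\end{equation}
The following is our main result.

\begin{thm}[Derivation of the HVBK equations]\label{thm:main}
Let $(v_s,v_n)$ be a regular solution on $[0,T]$. Let $(\psi_\veps,u_\veps,\rho_\veps)$ be any weak solutions on $[0,T]$ whose data are well prepared for $(v_s(0),v_n(0))$. Then, as $\veps\to0$, we have $\abs{\psi_\veps}^2\to1$ and $\rho_\veps\to\rho_n$ in $L^\infty_tL^2_x$, and
\begin{equation}\label{conv1}
j_\veps\to v_s\ \text{ in }L^r(Q_T)\text{ for }1\le r<2,\qquad u_\veps\to v_n\ \text{ in }L^2(Q_T).
\end{equation}
Moreover, in the sense of measures on $Q_T$,
\begin{equation}\label{conv2}
e_\veps\wto\frac12\abs{v_s}^2+\beta\abs{\Omega},\qquad F_\veps\wto F_{ns},\qquad \Gamma_\veps\wto0,\qquad \Gamma_\veps w_\veps\wto F_{ns}.
\end{equation}
\end{thm}

Together with Theorem~\ref{thm:existence}, the next result shows that the hypotheses can be met for all smooth initial velocities with non-vanishing superfluid vorticity. An example is $v_s^0=(\sin2\pi x_3,\cos2\pi x_3,0)$, or any smooth divergence-free field that is $C^1$-close to it.

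\begin{thm}[Regular solutions and well-prepared data]\label{thm:regular}
Let $v_s^0,v_n^0\in C^\infty_d(\T^3)$, and suppose that $\curl v_s^0$ does not vanish. Then
\begin{enumerate}[(i)]
\item for some $T>0$, there is a unique regular solution on $[0,T]$ with these initial values, and
\item there exist data that are well prepared for $(v_s^0,v_n^0)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:mass}
The last two limits in \eqref{conv2} exhibit the mechanism of mutual friction in this model. The net mass transfer tends to zero. However, the local transfer is correlated with the fast flow around the vortex lines, and the momentum carried by the converted mass adds up to \eqref{MF}.
\end{rem}

\begin{rem}
The quantum of circulation is $2\pi\hbar$, so a vorticity of order one is carried by a number of lines of order $L$. The first relation in \eqref{scaling} is, to leading order, the usual formula for the tension: the quantum of circulation divided by $4\pi$, times the logarithm of the inverse core size.
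\end{rem}

\begin{rem}\label{rem:range}
Our results do not cover the pointwise coupling $\ell=0$, since \eqref{scaling} forces $\abs{\log\ell}=o(L)$. The averaging is used to keep the density positive, and it also has a physical role. As Hall and Vinen observed~\cite{HV56}, a vortex line drags the nearby normal fluid along with it. Heuristically, the relative size of this effect is $\hbar\abs{\log\ell}/\nu$. This vanishes under \eqref{scaling}, but it would be of order one if $\ell$ were comparable to the core size. We therefore expect the coefficients \eqref{coefficients} to change when $\ell=0$. We do not prove this.
\end{rem}

\subsection{General data and dissipative solutions}
Theorem~\ref{thm:main} is deduced from a result that needs neither well-prepared data nor a regular solution. We set $\cK(v)=v\otimes v-\frac12\abs{v}^2I$. For a vector measure $\omega$, we write $\omega=\tau\abs{\omega}$ with $\abs{\tau}=1$.

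\begin{mydef}[Dissipative solutions]\label{def:diss}
Let $v,u\in C_w([0,T];L^2_d)$, with $u\in L^2_tH^1_x$ and $\omega:=\curl v\in L^\infty_t\mathcal M_x$. We call $(v,u)$ a dissipative solution of \eqref{HVBK}--\eqref{MF} with initial energy $E_0$ if there are a constant $C_0$ and finite measures $F$ (vector-valued), $\cR$ (matrix-valued), $\cB\ge0$, and $\cD\ge0$ on $Q_T$, with $\cD\in L^\infty_t\mathcal M_x$ and $\abs{\cR}\le C_0\cD$, such that the following hold.
\begin{enumerate}[(i)]
\item With $V:=-F-\nabla\cdot\big(\cK(v)-\beta\,\tau\otimes\tau\abs{\omega}+\cR\big)$, we have
\begin{equation}\label{limit eq}
\partial_tv=\Leray V,\qquad \rho_n\partial_tu-\nu\Delta u=\Leray\big(F-\rho_n\nabla\cdot(u\otimes u)\big).
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{limit energy}
\frac12\norm{v(t)}_{L^2_x}^2+\frac{\rho_n}2\norm{u(t)}_{L^2_x}^2+\big(\beta\abs{\omega(t)}+\cD(t)\big)(\T^3)+\nu\int_0^t\norm{\nabla u}_{L^2_x}^2+\cB(Q_t)\le E_0.
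\end{equation}
\item Let $\cQ(Y):=\gamma\abs{Y\times\tau}^2\abs{\omega}+C_0\abs{Y}^2\cD$. For all vector fields $X,Y\in C^1(\overline{Q_T})$,
\begin{align}
2\,Y\cdot F&\le\cB+\cQ(Y),\label{force ineq}\\
2\gamma\,X\cdot(V-u\times\omega)&\le\cB+\cQ(X),\label{velocity ineq}
\end{align}
as distributions on $Q_T$. Here $\langle u\times\omega,G\rangle:=\int_{Q_T}v\cdot\curl(G\times u)$.
\end{enumerate}
\end{mydef}

The measure $\cD$ is the energy that the pair $(v,\omega)$ does not account for, such as that of sound or of an unpolarized vortex tangle. The measure $\cB$ is the energy dissipated at small scales.

\begin{thm}[Convergence for general data]\label{thm:general}
Let $T>0$, and let $(\psi_\veps,u_\veps,\rho_\veps)$ be weak solutions on $[0,T]$ with $E_\veps(0)\le M$. Then, along a subsequence, $E_\veps(0)\to E_0$, $j_\veps\wto v$ weakly in $L^2(Q_T)$, and $u_\veps\to u$ in $L^2(Q_T)$, where $(v,u)$ is a dissipative solution with initial energy $E_0$. Its initial values are the distributional limits of $\Leray j(\psi_\veps^0)$ and $u^0_\veps$.
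\end{thm}

\begin{thm}[Weak-strong uniqueness]\label{thm:ws}
Let $(v,u)$ be a dissipative solution and $(v_s,v_n)$ a regular solution on $[0,T]$. Set
\begin{align*}
\cH(t)&=\frac12\norm{v-v_s}_{L^2_x}^2+\frac{\rho_n}2\norm{u-v_n}_{L^2_x}^2+\beta\int_{\T^3}(1-\xi\cdot\tau)\,d\abs{\omega(t)}+\cD(t)(\T^3),\\
\cL(t)&=\int_{\T^3}\Big(v\cdot\vsl-\frac12\abs{v_s}^2+\rho_nu\cdot v_n-\frac{\rho_n}2\abs{v_n}^2\Big).
\end{align*}
Then $\cH(t)\le(E_0-\cL(0))e^{Ct}$ for a.e.\ $t$, where $C$ depends only on $C_0$, the fixed parameters, and the regular solution. If $E_0\le\cL(0)$, then $(v,u)=(v_s,v_n)$, $\cD=0$, and $F=F_{ns}$.
\end{thm}

\subsection{The strategy}\label{sec:strategy}
The force $F_\veps$ is a product of two factors that converge only weakly, and we do not try to follow the individual vortex lines on which it concentrates. Instead, we characterize the friction law by two inequalities. Suppose that $\cD=0$, that the lines move with velocity $u+z$, and that $F=f\abs{\omega}$, with $f,z\perp\tau$. Then $V=(u+z)\times\omega$, and \eqref{force ineq}--\eqref{velocity ineq} say that $\cB$ dominates both $\gamma^{-1}\abs{f}^2\abs{\omega}$ and $\gamma\abs{z}^2\abs{\omega}$. The energy inequality bounds the total mass of $\cB$ by that of $f\cdot z\abs{\omega}$. This forces $f=\gamma z$, which is equivalent to \eqref{MF}. The scheme is modeled on the approach of Sandier and Serfaty to gradient flows~\cite{SS04b}, and \eqref{velocity ineq} is a version of their product estimate~\cite{SS04a} in a frame moving with the normal fluid.

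For a Gr\"onwall argument, every error has to be \emph{linear} in $\cD$. In 2D, this is achieved in~\cite{Ser17} with vortex balls. In 3D, we argue differently. The circulation around a typical small ellipse is $2\pi\hbar n$ with $n\in\Z$, and $n^2\ge\abs{n}$. Integrating this inequality over the positions and sizes of the ellipse gives a sharp lower bound for the energy. Averaging it over the shapes of the ellipse determines the stress tensor up to $O(\cD)$, while ellipses in space-time give \eqref{velocity ineq}.

The functional $\cH$ combines the modulated energy of~\cite{Ser17} with the tilt excess used by Jerrard and Smets for the binormal flow~\cite{JS15}; see also~\cite{BD18}. The control of a stress defect by an energy defect is familiar from measure-valued solutions of the Euler equations~\cite{BDS11}.

\section{A priori estimates}\label{sec:apriori}

In this section we omit the index $\veps$, and constants may depend on $M$ and $T$. We set
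\[
\sigma=\rho-\rho_n,\qquad \Theta=\delta^{-2}\avg{\sigma}-\tfrac12\avg{\abs{u}^2},
\]
so that
\begin{equation}\label{HB}
H\psi=B\psi+\avg{u}\cdot\pp\psi+\Theta\psi,\qquad \Gamma=\kappa\Re(\bar\psi B\psi),\qquad F=\kappa\Re(\overline{\pp\psi}\,B\psi).
\end{equation}

\subsection{Energy estimate}
As in~\cite[Section 4]{JJKa}, we use a semi-Galerkin scheme. We seek $\psi$ and $u$ in the ranges of $\Pi_n$ and $\Pi_n\Leray$, respectively, with projected initial data. We apply these projections to \eqref{NLS} and \eqref{NSE}, replace $B\psi$ by $\Pi_nB\psi$ in $\Gamma$ and $F$, and solve \eqref{CON} by characteristics. A local solution is given by the contraction mapping principle. We work on the maximal interval $[0,T_*]\subset[0,T]$ on which $\frac12\rho_n\le\rho\le2\rho_n$.

By \eqref{NLS} and \eqref{HB},
\[
\frac{d}{dt}\int_{\T^3}e=-\kappa\Re\int_{\T^3}\overline{H\psi}\,\Pi_nB\psi=-\kappa\norm{\Pi_nB\psi}_{L^2_x}^2-\int_{\T^3}\big(\avg{u}\cdot F+\Theta\Gamma\big).
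\]
On the other hand, \eqref{CON} and \eqref{NSE} give
\[
\frac{d}{dt}\int_{\T^3}\Big(\frac12\rho\abs{u}^2+\frac{\sigma^2}{2\delta^2}\Big)+\nu\norm{\nabla u}_{L^2_x}^2=\int_{\T^3}u\cdot\avg{F}+\Big(\frac{\sigma}{\delta^2}-\frac12\abs{u}^2\Big)\avg{\Gamma}.
\]
Since $\eta$ is even, the coupling terms cancel. Hence \eqref{energy} holds with equality and with $\Pi_nB\psi$ in place of $B\psi$. In particular, for large $n$,
\begin{equation}\label{bounds}
\norm{\pp\psi}_{L^2_x}+\norm{\psi}_{L^4_x}+\norm{u}_{L^2_x}\lesssim1,\qquad \norm{\abs{\psi}^2-1}_{L^2_x}\lesssim\veps,\qquad \norm{\sigma}_{L^2_x}\lesssim\delta .
\end{equation}

\subsection{Ensuring positive density}
In~\cite{JJKa,JJKb}, positivity is obtained by making the source term of the continuity equation small in $L^1_tL^\infty_x$. We have no such smallness. We use instead that the source term acts only on low frequencies of $\sigma$, which are controlled by the energy.

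\begin{lem}[Control of the mass transfer]\label{lem:density}
On $[0,T_*]$, we have $\norm{\sigma}_{L^\infty_x}\lesssim\delta\ell^{-4}$, uniformly in $n$.
\end{lem}

\begin{proof}
We first bound $u$ in $L^1_tL^\infty_x$ by the argument of Foias, Guillop\'e, and Temam~\cite{FGT81}. The momentum equation can be written as
\[
\Pi_n\Leray\big(\rho\partial_tu+\rho u\cdot\nabla u-\nu\Delta u-R\big)=0,\qquad R=\avg{F}-\avg{\Gamma}u .
\]
By \eqref{bounds} and Bernstein's inequality, $\norm{R}_{L^2_x}\lesssim\ell^{-3}\norm{\Pi_nB\psi}_{L^2_x}$. We test the equation with $\partial_tu$ and with a small multiple of $-\Delta u$, and use $\norm{u\cdot\nabla u}_{L^2_x}^2\lesssim\norm{u}_{H^1_x}^3\norm{u}_{H^2_x}$. For $y=1+\norm{\nabla u}_{L^2_x}^2$, this gives
\[
y'+\frac1C\norm{u}_{H^2_x}^2\le Cy^3+C\norm{R}_{L^2_x}^2 .
\]
Dividing by $y^2$ and using $\int_0^{T_*}y\lesssim1$, we get $\int_0^{T_*}y^{-2}\norm{u}_{H^2_x}^2\lesssim\ell^{-6}$. By Agmon's and H\"older's inequalities,
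\begin{equation}\label{FGT}
\int_0^{T_*}\norm{u}_{L^\infty_x}\lesssim\int_0^{T_*}y^{3/4}\big(y^{-2}\norm{u}_{H^2_x}^2\big)^{1/4}\lesssim\ell^{-3/2}.
\end{equation}
Now let $\Pi=\Pi_{1/\ell}$. Since $\Pi\avg{\Gamma}=\avg{\Gamma}$, the source term drops out of the equation
\[
(\partial_t+u\cdot\nabla)(\sigma-\Pi\sigma)=\nabla\cdot\Pi(\sigma u)-u\cdot\nabla\Pi\sigma .
\]
By Bernstein's inequality and \eqref{bounds}, the RHS is bounded in $L^\infty_x$ by $C\delta\ell^{-5/2}\norm{u}_{L^\infty_x}$. We integrate along characteristics, and conclude using \eqref{FGT} and $\norm{\Pi\sigma}_{L^\infty_x}\lesssim\delta\ell^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
For small $\veps$, Lemma~\ref{lem:density} and the energy bound show that the approximate solutions $(\psi^n,u^n,\rho^n)$ exist on $[0,T]$ and that $T_*=T$. We fix such an $\veps$ and let $n\to\infty$ along a subsequence.

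The functions $\psi^n$ are bounded in $L^\infty_tH^1_x$. Hence all terms of $B\psi^n$, other than the Laplacian, are bounded in $L^\infty_tL^2_x$. It follows that $\psi^n$ is bounded in $L^2_tH^2_x\cap H^1_tL^2_x$, and so it converges strongly in $L^2_tH^1_x$.

By \eqref{CON}, $\rho^n\to\rho$ in $C_tH^{-1}_x$. Since $u^n\wto u$ in $L^2_tH^1_x$, we obtain $\rho^nu^n\wto\rho u$. The fields $\Pi_n\Leray(\rho^nu^n)$ are bounded in $L^\infty_tL^2_x\cap H^1_tH^{-3}_x$, so they converge to $\Leray(\rho u)$ in $C_tH^{-1}_x$. Pairing them with $u^n$ gives $\int_{Q_T}\rho^n\abs{u^n}^2\to\int_{Q_T}\rho\abs{u}^2$. Thus $\int_{Q_T}\rho^n\abs{u^n-u}^2\to0$, and $u^n\to u$ in $L^2(Q_T)$.

Consequently $\Pi_nB\psi^n\wto B\psi$ in $L^2(Q_T)$, and every nonlinear term contains at most one factor that converges only weakly. We may therefore pass to the limit in the equations. The inequality \eqref{energy} and the bound on $\sigma$ follow by lower semicontinuity.
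\end{proof}

\subsection{Estimates for the supercurrent}
From now on, $(\psi,u,\rho)$ is any weak solution with $E(0)\le M$. It satisfies \eqref{bounds}. Bernstein's inequality and \eqref{scaling} give $\abs{\avg{u}}+\abs{\Theta}\lesssim\delta^{-2}$, so by \eqref{HB} and \eqref{NLS},
\begin{equation}\label{H bound}
\norm{H\psi}_{L^2(Q_T)}+\norm{\hbar\partial_t\psi}_{L^2(Q_T)}\lesssim\delta^{-2}.
\end{equation}
We define
\[
j_0=\hbar\Im(\bar\psi\partial_t\psi),\qquad V=2\hbar\Im(\partial_t\bar\psi\nabla\psi),\qquad S=\hbar^2\Re(\nabla\bar\psi\otimes\nabla\psi).
\]
The product rule gives $\nabla\cdot j=-\frac2\hbar\Im(\bar\psi H\psi)$ and $\nabla\cdot(S-eI)=-2\Re(\nabla\bar\psi H\psi)$. Together with \eqref{NLS}, these yield the balance laws
\begin{equation}\label{balance}
\partial_t\abs{\psi}^2+\nabla\cdot j=-\Gamma,\qquad \partial_tj-\nabla j_0=V=-F-\nabla\cdot(S-eI).
\end{equation}

Let $\tilde\psi=\psi/\max\{1,\abs{\psi}\}$. Then $w=\hbar\Im(\bar{\tilde\psi}\nabla\tilde\psi)$, and we set $w_0=\hbar\Im(\bar{\tilde\psi}\partial_t\tilde\psi)$. The truncation does not increase the modulus of any directional derivative. Hence $w\otimes w\le S$, and $w$ is bounded in $L^\infty_tL^2_x$.

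\begin{lem}\label{lem:current}
As $\veps\to0$,
\[
\norm{j-w}_{L^2(Q_T)}+\norm{j_0-w_0}_{L^1(Q_T)}\to0,\qquad \norm{(I-\Pi_N)(I-\Leray)w}_{L^2(Q_T)}\to0 .
\]
\end{lem}

\begin{proof}
Let $y=(\abs{\psi}^2-1)_+$. We multiply $H\psi$ by $y\bar\psi$, integrate, and take the real part. Since $\nabla y\cdot\nabla\abs{\psi}^2\ge0$, we obtain
\[
\frac12\int_{\T^3}y\abs{\pp\psi}^2+\veps^{-2}\norm{y\psi}_{L^2_x}^2\le\norm{H\psi}_{L^2_x}\norm{y\psi}_{L^2_x}.
\]
Thus $\int y\abs{\pp\psi}^2\le\veps^2\norm{H\psi}_{L^2_x}^2$. We have $\abs{j-w}^2\le y\abs{\pp\psi}^2$ and $\abs{j_0-w_0}\le y\abs{\hbar\partial_t\psi}$ pointwise. By \eqref{bounds} and \eqref{H bound}, the first two norms are $O(\veps\delta^{-2})$.

Next, $\norm{\nabla\cdot j}_{L^2_tL^{4/3}_x}\lesssim L\delta^{-2}$ by \eqref{bounds} and \eqref{H bound}. Since $L^{4/3}_x\subset H^{-3/4}_x$,
\[
\norm{(I-\Pi_N)(I-\Leray)j}_{L^2(Q_T)}\lesssim N^{-1/4}L\delta^{-2}\to0 . \qedhere
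\]
\end{proof}

\section{Quantization of circulation}\label{sec:quant}

\subsection{A lower bound from ellipses}
Let $d\in\{3,4\}$ and $a,b\in\R^d$. For a vector field $\zeta$, we write $d\zeta(a,b)=\sum_{i,k}a_ib_k(\partial_i\zeta_k-\partial_k\zeta_i)$. For $\zeta\in L^2(\R^d;\R^d)$, with unitary Fourier transform $\hat\zeta$, we define
\[
\cC_{a,b}(\zeta)=\int_{\R^d}\frac{\abs{(k\cdot a)(\hat\zeta\cdot b)-(k\cdot b)(\hat\zeta\cdot a)}^2}{(k\cdot a)^2+(k\cdot b)^2}\,dk .
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
\cC_{a,b}(\zeta)\le\norm{\zeta\cdot a}_{L^2}^2+\norm{\zeta\cdot b}_{L^2}^2 .
\end{equation}
Let $K_r\zeta(x)$ be the circulation of $\zeta$ along the ellipse $\theta\mapsto x+r(a\cos\theta+b\sin\theta)$. By Stokes' theorem,
\begin{equation}\label{Stokes}
K_r\zeta(x)=\int_{\{y\in\R^2:\,\abs{y}<r\}}d\zeta(a,b)(x+y_1a+y_2b)\,dy .
\end{equation}
For $k'\in\R^2$, we have $\int_{\abs{y}<r}e^{iy\cdot k'}dy=2\pi rJ_1(r\abs{k'})/\abs{k'}$, where the Bessel function $J_1$ satisfies $\int_0^\infty J_1(s)^2\,ds/s=\frac12$. Taking $k'=(k\cdot a,k\cdot b)$ and using Plancherel's theorem, we find
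\begin{equation}\label{Plancherel}
\int_0^\infty\norm{K_r\zeta}_{L^2}^2\,\frac{dr}{r^3}=2\pi^2\,\cC_{a,b}(\zeta).
\end{equation}

\begin{lem}[Circulation estimate]\label{lem:circ}
There are numbers $\beta_\veps\to\beta$ such that the following holds for small $\veps$. Let $O\subset\R^d$ be bounded and open, let $\phi\in H^1(O;\C)$ satisfy $\abs{\phi}\le1$, and let $\zeta=\hbar\Im(\bar\phi\nabla\phi)$. Let $\chi\in C_c^\infty(O)$ satisfy
\[
\abs{\chi}\le1,\qquad \abs{\nabla\chi}\le\Lambda^{10},\qquad \dist(\supp\chi,\partial O)\ge\Lambda^{-10}.
\]
Then, for all $a,b\in\R^d$ and all measurable $z\colon O\to\R^d$ with $\abs{a},\abs{b},\abs{z}\le\Lambda$,
\[
2\beta_\veps\Big|\int_O\chi^2\,d\zeta(a,b)\Big|\le\cC_{a,b}\big(\chi(\zeta-z)\big)+C\Lambda^{-7}\mathcal E,
\]
where $\mathcal E=\int_O\big(1+\hbar^2\abs{\nabla\phi}^2+\veps^{-2}(1-\abs{\phi}^2)^2\big)$.
\end{lem}

\begin{proof}
By mollification, we may assume that $\phi$ is smooth. We first note that every smooth loop $f\colon\R/2\pi\Z\to\C$ with $\abs{f}\le1$ satisfies
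\begin{equation}\label{loop}
\dist\Big(\int_0^{2\pi}\Im(\bar ff'),\,2\pi\Z\Big)\le C\int_0^{2\pi}(1-\abs{f}^2)\abs{f'} .
\end{equation}
Indeed, if $\min\abs{f}\ge\frac12$, we compare the integral with $\int\abs{f}^{-2}\Im(\bar ff')\in2\pi\Z$. If $\max\abs{f}\le\frac34$, we compare it with $0$. In the remaining case, $\abs{f}$ takes all values in $[\frac12,\frac34]$, so the integral on the RHS is at least $\frac7{64}$, while the LHS is at most $\pi$.

Let $r_0=\veps\Lambda^{20}$, $r_1=\Lambda^{-20}$, and $r_0\le r\le r_1$. The ellipse centered at $x$ stays within distance $2r\Lambda$ of $x$ and is traversed with speed at most $2r\Lambda$. For $x\in\supp\chi$, \eqref{loop} allows us to write $K_r\zeta=2\pi\hbar(n+s)$, where $n(x)\in\Z$ and
\[
\int\chi^2\,\hbar\abs{s}\lesssim r\Lambda\int_O(1-\abs{\phi}^2)\,\hbar\abs{\nabla\phi}\le r\Lambda\veps\,\mathcal E .
\]
Also, $K_rz=2\pi\hbar s'$ with $\abs{s'}\le2r\Lambda^2/\hbar\le\Lambda^{-1}$. We claim that
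\[
(n+s-s')^2\ge(1-2\Lambda^{-1})\abs{n+s}-3\abs{s}.
\]
If $n=0$, the RHS is not positive. If $n\ne0$, the inequality $X^2\ge2\abs{X}-1$ shows that the LHS is at least $2\abs{n}-1-2\Lambda^{-1}-2\abs{s}\ge(1-2\Lambda^{-1})\abs{n}-2\abs{s}$. This proves the claim, and therefore
\begin{equation}\label{scale r}
\norm{\chi K_r(\zeta-z)}_{L^2}^2\ge2\pi\hbar(1-2\Lambda^{-1})\Big|\int\chi^2K_r\zeta\Big|-Cr\Lambda\veps\,\mathcal E .
\end{equation}

Let $J=\int\chi^2d\zeta(a,b)$. Since $\abs{d\zeta(a,b)}\le2\hbar\Lambda^2\abs{\nabla\phi}^2$, formula \eqref{Stokes} and the bound on $\nabla\chi$ give
\[
\hbar\Big|\int\chi^2K_r\zeta-\pi r^2J\Big|\lesssim r^3\Lambda^{13}\mathcal E .
\]
The bound on $\nabla\chi$ also gives
\[
\norm{K_r(\chi(\zeta-z))-\chi K_r(\zeta-z)}_{L^2}\lesssim r^2\Lambda^{12}\norm{\zeta-z}_{L^2(O)}\lesssim r^2\Lambda^{13}\mathcal E^{1/2}.
\]
We insert these estimates into \eqref{scale r} and use Young's inequality to obtain
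\[
2\pi^2\hbar r^2(1-2\Lambda^{-1})\abs{J}\le(1+\Lambda^{-1})\norm{K_r(\chi(\zeta-z))}_{L^2}^2+C\big(r\Lambda\veps+r^3\Lambda^{13}+r^4\Lambda^{27}\big)\mathcal E .
\]
Finally, we integrate over $[r_0,r_1]$ against $dr/r^3$ and use \eqref{Plancherel}. The error terms contribute $O(\Lambda^{-7}\mathcal E)$, and the lemma follows with
\[
2\beta_\veps=\frac{1-2\Lambda^{-1}}{1+\Lambda^{-1}}\,\hbar\,(L-40\log\Lambda)\to2\beta . \qedhere
\]
\end{proof}

\subsection{Averaging over ellipses}
Now let $d=3$, and let $a,b$ be independent standard Gaussian vectors in $\R^3$. For a symmetric matrix $A$ and $J\in\R^3$, we define
\[
h_A(a,b)=4\,\frac{Aa\cdot a+Ab\cdot b}{\abs{a}^2+\abs{b}^2}-\tr A,\qquad s_A(J)=\abs{J}\tr A-\frac{AJ\cdot J}{\abs{J}},\qquad s_A(0)=0 .
\]
Observe that $h_A\ge0$ whenever $\norm{A-I}\le\frac17$ in the operator norm.

\begin{lem}\label{lem:gauss}
For all $\zeta\in L^2(\R^3;\R^3)$ and $J\in\R^3$,
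\[
\E\big[h_A\,\cC_{a,b}(\zeta)\big]=\int_{\R^3}A\Leray\zeta\cdot\Leray\zeta,\qquad \E\big[h_A\,\abs{(a\times b)\cdot J}\big]=\frac12s_A(J).
\]
\end{lem}

\begin{proof}
In any orthonormal basis, $z_i=(a_i,b_i)$, $i=1,2,3$, are independent standard Gaussian vectors in $\R^2$. Let $G(z_1,z_2,z_3)$ be even and homogeneous of degree $d_i$ in each $z_i$, with $d_1+d_2+d_3=2$. Polar coordinates in $\R^2$ give $\E[\abs{z_i}^2G]=(2+d_i)\E G$, and by symmetry $\E[(z_i\cdot z_k)G]=0$ for $i\ne k$. Polar coordinates in $\R^6$ show that multiplying a $2$-homogeneous function by $\abs{a}^2+\abs{b}^2$ multiplies its mean by $8$. Since $Aa\cdot a+Ab\cdot b=\sum A_{ik}\,z_i\cdot z_k$, we get
\begin{equation}\label{degrees}
\E[h_AG]=\Big(\frac48\sum_i(2+d_i)A_{ii}-\tr A\Big)\E G=\frac12\sum_id_iA_{ii}\;\E G .
\end{equation}

For the first identity, we fix $k$ and treat the real and imaginary parts of $\hat\zeta(k)$ separately. Their components along $k$ do not contribute. Choosing $e_1$ along $k$ and $e_2$ along the remaining component, we are led to $G=\det(z_1,z_2)^2/\abs{z_1}^2$. This has degrees $(0,2,0)$ and mean $1$, so \eqref{degrees} equals $A_{22}$, as required.

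For the second identity, we may take $J=e_3$. Then $G=\abs{\det(z_1,z_2)}$ has degrees $(1,1,0)$ and mean $\sqrt{\pi/2}\cdot\sqrt{2/\pi}=1$. Thus \eqref{degrees} equals $\frac12(A_{11}+A_{22})=\frac12s_A(e_3)$.
\end{proof}

\section{Passage to the limit}\label{sec:limit}

In this section we prove Theorem~\ref{thm:general}. We restore the index $\veps$ and extract subsequences without further mention.

\subsection{Compactness}\label{sec:compact}
By \eqref{bounds} and Lemma~\ref{lem:current}, $w_\veps$ and $j_\veps$ converge weakly in $L^2(Q_T)$ to the same field $v\in L^\infty_tL^2_x$. Also, $u_\veps\wto u$ in $L^2_tH^1_x$.

The functions $\Gamma_\veps$ are bounded in $L^2_tL^{4/3}_x$, and $\avg{\Gamma_\veps}=\partial_t\sigma_\veps+\nabla\cdot(\sigma_\veps u_\veps)\to0$ in distributions. Since $\ell\to0$, it follows that
\begin{equation}\label{Gamma}
\Gamma_\veps\wto0\quad\text{in }L^2_tL^{4/3}_x .
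\end{equation}
The first equation in \eqref{balance} now gives $\nabla\cdot v=0$.

The forces $F_\veps$ are bounded in $L^2_tL^1_x$. By \eqref{balance} and \eqref{NSE}, the fields $\Leray j_\veps$ and $\Leray(\rho_\veps u_\veps)$ are bounded in $L^\infty_tH^{-1}_x\cap H^1_tH^{-3}_x$. Hence they converge in $C([0,T];H^{-3}_x)$, to $v$ and $\rho_nu$, respectively. This gives the weak continuity of $v$ and $u$ and identifies their initial values. Since $\norm{\sigma_\veps u_\veps}_{L^\infty_tL^1_x}\lesssim\delta$, we also have $u_\veps\to u$ in $L^2_tH^{-3}_x$, and thus in $L^2(Q_T)$ by interpolation. Moreover, $\norm{\sigma_\veps\abs{u_\veps}^2}_{L^1(Q_T)}\lesssim\delta$, so $\rho_\veps u_\veps\otimes u_\veps\to\rho_nu\otimes u$ in $L^1(Q_T)$.

Finally, we may assume that, as measures on $Q_T$,
\[
e_\veps\wto e_*,\quad S_\veps\wto S_*,\quad F_\veps\wto F,\quad \kappa\abs{B\psi_\veps}^2\wto\cB_1,\quad \nu\abs{\nabla(u_\veps-u)}^2\wto\cB_2 .
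\]
Here $e_*\in L^\infty_t\mathcal M_x$. We set $\cB=\cB_1+\cB_2$.

\subsection{The vortex tension}
Choose smooth, real, even functions $m_\flat,m_\sharp$ on $\R^3$ with $m_\flat^2+m_\sharp^2=1$, such that $m_\flat(k)=1$ for $\abs{k}\le1$ and $m_\sharp(k)=1$ for $\abs{k}\ge2$. With $N$ as in \eqref{Lambda} and $D=-i\nabla$, let
\[
w_\veps^\flat=m_\flat(D/N)w_\veps,\qquad w_\veps^\sharp=m_\sharp(D/N)w_\veps .
\]
The commutator of either multiplier with a fixed Lipschitz function has norm $O(N^{-1})$ on $L^2_x$. Therefore $w_\veps\otimes w_\veps-w_\veps^\flat\otimes w_\veps^\flat-w_\veps^\sharp\otimes w_\veps^\sharp\wto0$. Since $w_\veps^\flat\wto v$, we obtain
\begin{equation}\label{split}
S_*=v\otimes v+\Sigma_1+\Sigma_2+\Sigma,
\end{equation}
where the positive semidefinite measures $\Sigma_1,\Sigma_2,\Sigma$ are defined by
\[
S_\veps-w_\veps\otimes w_\veps\wto\Sigma_1,\qquad (w_\veps^\flat-v)\otimes(w_\veps^\flat-v)\wto\Sigma_2,\qquad w_\veps^\sharp\otimes w_\veps^\sharp\wto\Sigma .
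\]

\begin{lem}[Limit of the stress tensor]\label{lem:stress}
We have $\omega=\curl v\in L^\infty_t\mathcal M_x$, and $\cD:=e_*-\frac12\abs{v}^2-\beta\abs{\omega}$ is nonnegative. Moreover,
\begin{equation}\label{stress}
S_*=v\otimes v+\beta(I-\tau\otimes\tau)\abs{\omega}+\cR',\qquad \abs{\cR'}\le C\cD,\qquad \tr\Sigma_1+\tr\Sigma_2\le2\cD,
\end{equation}
with an absolute constant $C$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(Q_T)$ with $\abs{\chi}\le1$ have its spatial support in a ball of radius $\frac14$, which we regard as a subset of $\R^3$. The field $z=w_\veps-w_\veps^\sharp$ satisfies $\abs{z}\le CN^{3/2}\le\Lambda$ by Bernstein's inequality. For a.e.\ $t$, we apply Lemma~\ref{lem:circ} to $\phi=\tilde\psi_\veps(t)$, with this $z$ and with $\abs{a}^2+\abs{b}^2=1$. Here $\mathcal E\lesssim1$ and $dw_\veps(a,b)=(a\times b)\cdot\curl w_\veps$. Integrating in time and using homogeneity, we find that for all $a,b\in\R^3$,
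\[
2\beta_\veps\Big|(a\times b)\cdot\int_{Q_T}\chi^2\curl w_\veps\Big|\le\int_0^T\cC_{a,b}(\chi w_\veps^\sharp)\,dt+C\Lambda^{-7}(\abs{a}^2+\abs{b}^2).
\]
Let $A$ be symmetric with $\norm{A-I}\le\frac17$. We multiply by $h_A\ge0$ and take the expectation. By Lemma~\ref{lem:gauss},
\begin{equation}\label{averaged}
\beta_\veps\,s_A\Big(\int_{Q_T}\chi^2\curl w_\veps\Big)\le\int_0^T\!\!\int_{\R^3}A\Leray(\chi w_\veps^\sharp)\cdot\Leray(\chi w_\veps^\sharp)+o(1).
\end{equation}
The projector on the RHS may be dropped. Indeed, by the product rule and the Sobolev inequality,
\[
\norm{(I-\Leray)(\chi w_\veps^\sharp)}_{L^2(\R^3)}=\norm{\nabla\cdot(\chi w_\veps^\sharp)}_{\dot H^{-1}(\R^3)}\lesssim\norm{\nabla\cdot w_\veps^\sharp}_{H^{-1}_x}+\norm{w_\veps^\sharp}_{H^{-1}_x}.
\]
Since $\Pi_Nw_\veps^\sharp=0$, this tends to zero in $L^2_t$ by Lemma~\ref{lem:current}. Thus \eqref{averaged} becomes, in the limit,
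\begin{equation}\label{anisotropic}
\beta\,s_A\big(\langle\omega,\chi^2\rangle\big)\le\int_{Q_T}\chi^2A:d\Sigma .
\end{equation}

Every nonnegative test function $\varphi$ is the limit, as $s\to0^+$, of the squares of the test functions $\chi_0\sqrt{\varphi+s}$, where $\chi_0=1$ on $\supp\varphi$. So \eqref{anisotropic} holds with $\chi^2$ replaced by any nonnegative test function of small support. Taking $A=I$, for which $s_I(J)=2\abs{J}$, we see that $\omega$ is a measure dominated by a multiple of $\tr\Sigma\le2e_*$. Then \eqref{anisotropic} extends to indicator functions of small balls. The function $s_A$ is continuous and $1$-homogeneous, and $s_A(\tau)=A:(I-\tau\otimes\tau)$. Differentiating with respect to $\tr\Sigma$ by the Besicovitch theorem, we arrive at
\begin{equation}\label{Sigma3}
A:\Sigma_3\ge0,\qquad\text{where }\ \Sigma_3:=\Sigma-\beta(I-\tau\otimes\tau)\abs{\omega}.
\end{equation}

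By \eqref{split}, the identity in \eqref{stress} holds with $\cR'=\Sigma_1+\Sigma_2+\Sigma_3$, and $A:\cR'\ge0$ for all $A$ as above. Taking $A=I\pm\frac17A'$ gives $\abs{A':\cR'}\le7\tr\cR'$ for every symmetric $A'$ with $\norm{A'}\le1$. Since $e_*\ge\frac12\tr S_*$, we have $\cD\ge\frac12\tr\cR'$. Together with $\tr\Sigma_3\ge0$, this proves the lemma.
\end{proof}

With $\cR=\cR'-\cD I$, Lemma~\ref{lem:stress} gives
\[
S_*-e_*I=\cK(v)-\beta\,\tau\otimes\tau\abs{\omega}+\cR,\qquad \abs{\cR}\le C\cD .
\]
By \eqref{balance}, $V_\veps$ converges to the distribution $V$ of Definition~\ref{def:diss} when tested against $C^1_c(Q_T)$. Passing to the limit in \eqref{balance} and \eqref{NSE}, we obtain \eqref{limit eq}. To get \eqref{limit energy}, we integrate \eqref{energy} against a nonnegative test function of $t$. We then use $\nu\abs{\nabla u_\veps}^2\wto\nu\abs{\nabla u}^2+\cB_2$, the lower semicontinuity of the mass of the open set $Q_t$, and Fatou's lemma.

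\subsection{The mutual friction}
The following lemma completes the proof of Theorem~\ref{thm:general}.

\begin{lem}[Friction inequalities]\label{lem:friction}
The inequalities \eqref{force ineq} and \eqref{velocity ineq} hold with a constant $C_0=C_0(\beta,\gamma,\nu)$.
\end{lem}

\begin{proof}
It suffices to test against $\chi^2$, where $\chi\in C_c^\infty(Q_T)$ and $\abs{\chi}\le1$. Throughout, $Z$ is a smooth vector field on $\overline{Q_T}$, which we let tend to $v$ in $L^2(Q_T)$ after taking $\veps\to0$.

\emph{Step 1: The force inequality.} By \eqref{HB},
\[
2\,Y\cdot(F_\veps-\Gamma_\veps Z)=2\kappa\Re\big(\overline{Y\cdot(\pp-Z)\psi_\veps}\,B\psi_\veps\big)\le\kappa\abs{B\psi_\veps}^2+\kappa\abs{Y\cdot(\pp-Z)\psi_\veps}^2 .
\]
The last square equals $S_\veps Y\cdot Y-2(Y\cdot Z)(Y\cdot j_\veps)+(Y\cdot Z)^2\abs{\psi_\veps}^2$. By \eqref{stress}, its limit is at most
\begin{equation}\label{square}
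\abs{Y\cdot(v-Z)}^2+\beta\abs{Y\times\tau}^2\abs{\omega}+C\abs{Y}^2\cD .
\end{equation}
Using \eqref{Gamma} and $\kappa\beta=\gamma$, and letting $Z\to v$, we obtain \eqref{force ineq}.

\emph{Step 2: Ellipses moving with the normal fluid.} We need a version of $\avg{u_\veps}$ that is continuous in time, and we take $U_\veps=\rho_n^{-1}\avg{\Leray(\rho_\veps u_\veps)}$. These fields have $O(\ell^{-3})$ Fourier modes, all with $\abs{k}\le\ell^{-1}$. Estimating each Fourier coefficient by means of \eqref{bounds} and \eqref{NSE}, we find
\begin{equation}\label{U}
\norm{U_\veps-\avg{u_\veps}}_{L^\infty_tW^{1,\infty}_x}\lesssim\delta\ell^{-4}\to0,\qquad \norm{U_\veps}_{L^\infty_tW^{1,\infty}_x}+\norm{\partial_tU_\veps}_{L^2_tL^\infty_x}\lesssim\ell^{-4}\lesssim\delta^{-1}.
\end{equation}
In particular, $\norm{U_\veps}_{C^{1/2}(\overline{Q_T})}\lesssim\delta^{-1}$. By \eqref{HB}, equation \eqref{NLS} can be written as
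\[
i\hbar(\partial_t+\avg{u_\veps}\cdot\nabla)\psi_\veps=(1-i\lambda)B\psi_\veps+\Theta_\veps\psi_\veps .
\]
Multiplying by $\bar\psi_\veps/\max\{1,\abs{\psi_\veps}^2\}$ and taking the real part, we get
\begin{equation}\label{phase}
\big|w_{0,\veps}+\avg{u_\veps}\cdot w_\veps+\Theta_\veps\abs{\tilde\psi_\veps}^2\big|\le(1+\lambda)\abs{B\psi_\veps}.
\end{equation}
We now work in $\R^4$, with the vector fields
\[
\zeta=(w_{0,\veps},w_\veps),\qquad z=\big(-\Theta_\veps\abs{\tilde\psi_\veps}^2-U_\veps\cdot Z,\ Z\big),\qquad a=(1,U_\veps),\qquad b=(0,X).
\]
They satisfy $\abs{a}+\abs{b}+\abs{z}\lesssim\delta^{-2}$. By \eqref{U} and \eqref{phase}, we have, pointwise,
\begin{equation}\label{components}
\begin{gathered}
\abs{(\zeta-z)\cdot a}\le(1+\lambda)\abs{B\psi_\veps}+o(1)\abs{w_\veps},\qquad (\zeta-z)\cdot b=X\cdot(w_\veps-Z),\\
d\zeta(a,b)=X\cdot\big(\partial_tw_\veps-\nabla w_{0,\veps}-U_\veps\times\curl w_\veps\big).
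\end{gathered}
\end{equation}

Take a partition of unity $\sum_m\theta_m^2=1$ on $\R\times\T^3$ such that each $\theta_m$ is supported in a ball of radius $\Lambda^{-9}$, $\abs{\nabla_{t,x}\theta_m}\lesssim\Lambda^9$, and the doubled balls $O_m$ have bounded overlap. For each $O_m$ that meets $\supp\chi$, let $a_m,b_m$ be the values of $a,b$ at its center. We apply Lemma~\ref{lem:circ} in $O_m$ to $\phi=\tilde\psi_\veps$, with the cut-off $\chi\theta_m$ and the vectors $a_m,b_m$. We then use \eqref{CS} and sum over $m$. By \eqref{H bound}, the error terms add up to $O(\Lambda^{-7}\delta^{-4})=o(1)$.

On $O_m$ we have $\abs{a-a_m}+\abs{b-b_m}\lesssim\Lambda^{-4}$, while $\norm{d\zeta}_{L^1(Q_T)}\lesssim L\delta^{-4}$ and $\norm{\zeta-z}_{L^2(Q_T)}\lesssim\delta^{-2}$. Replacing $a_m,b_m$ by $a,b$ on both sides therefore costs $o(1)$. In view of \eqref{components}, we obtain
\begin{equation}\label{product}
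2\beta_\veps(I_1-I_2)\le\int_{Q_T}\chi^2\big(\abs{B\psi_\veps}^2+\abs{X\cdot(w_\veps-Z)}^2\big)+o(1),
\end{equation}
where
\[
I_1=\int_{Q_T}\chi^2X\cdot(\partial_tw_\veps-\nabla w_{0,\veps}),\qquad I_2=\int_{Q_T}w_\veps\cdot\curl(\chi^2X\times U_\veps).
\]

\emph{Step 3: The velocity inequality.} By Lemma~\ref{lem:current} and \eqref{balance}, $I_1\to\langle V,\chi^2X\rangle$. Since $w_\veps\otimes w_\veps\le S_\veps$, the limit of $\abs{X\cdot(w_\veps-Z)}^2$ is bounded by \eqref{square} with $Y=X$.

The term $I_2$ contains the product of $w_\veps$ and $\nabla U_\veps$, both of which converge only weakly. Let $\hat u_\veps=\avg{u_\veps-u}$. Then $\hat u_\veps$ is divergence-free and tends to zero strongly in $L^2(Q_T)$ and weakly in $L^2_tH^1_x$. By \eqref{U}, $U_\veps-u-\hat u_\veps\to0$ in $L^2_tH^1_x$. Hence
\[
I_2=\langle u\times\omega,\chi^2X\rangle-\int_{Q_T}\chi^2w_\veps\cdot(X\cdot\nabla\hat u_\veps)+o(1).
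\]
Since $\ell^{-1}\le N$, we have $\hat u_\veps=m_\flat(D/N)\hat u_\veps$. The commutator bound therefore lets us replace $w_\veps$ by $w_\veps^\flat$ in the last integral. As $\nabla\hat u_\veps\wto0$, we may then replace it by $w_\veps^\flat-v$. By Jensen's inequality, $\limsup\nu\int\chi^2\abs{\nabla\hat u_\veps}^2\le\int\chi^2d\cB_2$. Thus Young's inequality and $\tr\Sigma_2\le2\cD$ give
\[
\limsup_{\veps\to0}\,2\gamma\big|I_2-\langle u\times\omega,\chi^2X\rangle\big|\le\int_{Q_T}\chi^2\,d\cB_2+\frac{2\gamma^2}{\nu}\int_{Q_T}\chi^2\abs{X}^2\,d\cD .
\]
Multiplying \eqref{product} by $\kappa$, and letting $\veps\to0$ and then $Z\to v$, we obtain \eqref{velocity ineq}.
\end{proof}

\section{Relative energy estimate}\label{sec:relative}

\subsection{The velocity of the vortex lines}
For a regular solution $(v_s,v_n)$, we define
\begin{equation}\label{vL}
v_L=\vsl+\alpha\,\xi\times(v_n-\vsl)+\alpha'(v_n-\vsl)_\perp,\qquad Y=v_L-v_n,\qquad X=Y\times\xi .
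\end{equation}
These fields are of class $C^1$, and the first formula is the law of motion of a vortex line in Schwarz's model~\cite{Sch85}. From \eqref{coefficients}, we have $\gamma(1-\alpha')=\alpha$ and $\gamma\alpha=\alpha'$. Hence $\gamma Y_\perp=-\alpha(v_n-\vsl)_\perp+\alpha'\xi\times(v_n-\vsl)$, which implies
\begin{equation}\label{algebra}
v_L=\vsl+\gamma X,\qquad F_{ns}=\gamma\abs{\Omega}Y_\perp=\gamma\,\Omega\times X .
\end{equation}
Since $\xi\cdot\nabla\xi=\curl\xi\times\xi$, the superfluid equation in \eqref{HVBK} is equivalent to
\begin{equation}\label{transport}
\partial_tv_s=\Leray(v_L\times\Omega).
\end{equation}
Taking the curl and projecting onto the plane normal to $\xi$, we get
\begin{equation}\label{xi}
\partial_t\xi+v_L\cdot\nabla\xi=(\xi\cdot\nabla v_L)_\perp .
\end{equation}

\subsection{Weak-strong uniqueness}
\begin{proof}[Proof of Theorem~\ref{thm:ws}]
In this proof, integrals and brackets are taken over $\T^3$ only, and all relations are understood as distributions in $t\in(0,T)$. We write $\simeq$ for equality up to a term bounded by $C\cH(t)$, and we set $\tilde v=v-v_s$ and $\tilde u=u-v_n$. Note that $\abs{\tau-\xi}^2=2(1-\xi\cdot\tau)$, so $\int\abs{\tau-\xi}^2d\abs{\omega}\simeq0$.

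We test the first equation in \eqref{limit eq} with the divergence-free field $\vsl=v_L-\gamma X$. Using \eqref{transport} and the definition of $V$, we obtain
\begin{align*}
\frac{d}{dt}\int\Big(v\cdot\vsl-\frac12\abs{v_s}^2\Big)&=\langle V,v_L\rangle-\gamma\langle V,X\rangle+\int\tilde v\cdot(v_L\times\Omega)+\beta\int\partial_t\xi\cdot d\omega,\\
\langle V,v_L\rangle&\simeq-\langle F,v_L\rangle+\int\nabla v_L:\cK(v)-\beta\int\nabla v_L:\tau\otimes\tau\,d\abs{\omega}.
\end{align*}
Next, we test the second equation in \eqref{limit eq} with $v_n$, and the equation for $v_n$ with $\tilde u$. This gives
\[
\frac{d}{dt}\int\rho_n\Big(u\cdot v_n-\frac12\abs{v_n}^2\Big)=\langle F,v_n\rangle+\int F_{ns}\cdot\tilde u+\rho_n\int\nabla v_n:\tilde u\otimes\tilde u+\nu\norm{\nabla\tilde u}_{L^2_x}^2-\nu\norm{\nabla u}_{L^2_x}^2 .
\]
Adding these relations, we arrive at
\begin{equation}\label{L'}
-\cL'-\nu\norm{\nabla u}_{L^2_x}^2+\nu\norm{\nabla\tilde u}_{L^2_x}^2\simeq I_3+I_4+I_5+I_6,
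\end{equation}
where
\begin{align*}
I_3&=\langle F,Y\rangle+\gamma\langle V-u\times\omega,X\rangle, & I_4&=\gamma\langle u\times\omega,X\rangle-\int F_{ns}\cdot\tilde u,\\
I_5&=-\int\nabla v_L:\cK(v)-\int\tilde v\cdot(v_L\times\Omega), & I_6&=\beta\int\big(\nabla v_L:\tau\otimes\tau-\partial_t\xi\cdot\tau\big)\,d\abs{\omega}.
\end{align*}
From each of these terms we extract a part that is linear in $\omega$.

For $I_3$, let $\cS=\frac12(\cB+\cQ(Y))-Y\cdot F$, which is a nonnegative measure by \eqref{force ineq}. Then \eqref{velocity ineq} gives
\[
I_3+\int d\cS\le\int d\cB+\frac12\int d\big(\cQ(X)+\cQ(Y)\big).
\]
For every unit vector $\tau$, we have the identity
\[
\abs{X\times\tau}^2+\abs{Y\times\tau}^2-2(X\times Y)\cdot\tau=\big|\tau\times X-Y+(Y\cdot\tau)\tau\big|^2 .
\]
The vector on the RHS vanishes at $\tau=\xi$, so the RHS is $O(\abs{\tau-\xi}^2)$. Therefore,
\begin{equation}\label{I3}
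I_3+\int d\cS\le\int d\cB+\gamma\int(X\times Y)\cdot d\omega+C\cH .
\end{equation}

For $I_4$, \eqref{algebra} gives $\gamma\int v_s\cdot\curl(X\times\tilde u)=\int F_{ns}\cdot\tilde u$. Hence
\begin{equation}\label{I4}
I_4=\gamma\int(X\times v_n)\cdot d\omega+\gamma\int\tilde v\cdot\curl(X\times\tilde u)\le\gamma\int(X\times v_n)\cdot d\omega+\nu\norm{\nabla\tilde u}_{L^2_x}^2+C\cH .
\end{equation}

For $I_5$, we use that $v$ and $v_s$ are divergence-free, so that $\nabla\cdot(\cK(v)-\cK(\tilde v))=\omega\times v_s+\Omega\times\tilde v$. The contribution of $\Omega\times\tilde v$ cancels the second integral in $I_5$, and we are left with
\begin{equation}\label{I5}
I_5\simeq\int(v_s\times v_L)\cdot d\omega .
\end{equation}

For $I_6$, we expand $\tau\otimes\tau=\xi\otimes\tau+\tau\otimes\xi-(\xi\cdot\tau)\,\xi\otimes\xi+O(\abs{\tau-\xi}^2)$ and use \eqref{xi}. This yields
\begin{equation}\label{I6}
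\begin{aligned}
I_6&\simeq\beta\int\Big(\sum_k\xi_k\nabla v_{L,k}+v_L\cdot\nabla\xi\Big)\cdot d\omega\\
&=\beta\int\big(\nabla(\xi\cdot v_L)+\curl\xi\times v_L\big)\cdot d\omega=\beta\int(\curl\xi\times v_L)\cdot d\omega,
\end{aligned}
\end{equation}
where the last step follows from $\nabla\cdot\omega=0$.

The coefficients of $\omega$ in \eqref{I3}--\eqref{I6} add up to
\[
\gamma X\times(Y+v_n)+(v_s+\beta\curl\xi)\times v_L=(\gamma X+\vsl)\times v_L=0,
\]
by \eqref{algebra}. Thus \eqref{L'} becomes
\[
-\cL'+\int d\cS\le\nu\norm{\nabla u}_{L^2_x}^2+\int d\cB+C\cH .
\]
The function $\cL$ is continuous on $[0,T]$, so we may integrate this over $(0,t)$ and add \eqref{limit energy}. The first three terms in \eqref{limit energy} sum to $\cH(t)+\cL(t)$. We conclude that for a.e.\ $t$,
\[
\cH(t)+\cS(Q_t)\le E_0-\cL(0)+C\int_0^t\cH ,
\]
and Gr\"onwall's inequality gives the stated bound.

If $E_0\le\cL(0)$, then $\cH=0$ and $\cS=0$. In particular, $(v,u)=(v_s,v_n)$ and $\cD=0$, and equality holds in \eqref{force ineq} for the field $Y$ of \eqref{vL}. We apply \eqref{force ineq} to $Y+sY'$, with $Y'$ a constant vector, and differentiate at $s=0$. This gives $F=\gamma\abs{\Omega}Y_\perp=F_{ns}$.
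\end{proof}

\subsection{Convergence to the regular solution}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The convergence of the two densities is contained in \eqref{bounds}. For the other claims, it suffices to argue along the subsequences given by Theorem~\ref{thm:general}. By \eqref{prepared}, the limit satisfies $v(0)=v_s(0)$, $u(0)=v_n(0)$, and
\[
E_0\le\int_{\T^3}\Big(\frac12\abs{v_s(0)}^2+\beta\abs{\Omega(0)}+\frac{\rho_n}2\abs{v_n(0)}^2\Big)=\cL(0).
\]
Theorem~\ref{thm:ws} gives $(v,u)=(v_s,v_n)$, $\cD=0$, and $F=F_{ns}$. Together with \eqref{Gamma}, this proves the claims on $u_\veps$, $e_\veps$, $F_\veps$, and $\Gamma_\veps$.

By \eqref{stress}, we also have $\Sigma_1=\Sigma_2=0$. Since the energy is bounded uniformly in time, it follows that
\[
\int_{Q_T}\big(\abs{\pp\psi_\veps}^2-\abs{w_\veps}^2\big)\to0,\qquad w_\veps^\flat\to v_s\ \text{ in }L^2(Q_T).
\]
Considering the cases $\abs{\psi}\le1$ and $\abs{\psi}>1$ separately, one checks that $\abs{\pp\psi-w\psi}^2\le\abs{\pp\psi}^2-\abs{w}^2$. Hence
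\[
F_\veps-\Gamma_\veps w_\veps=\kappa\Re\big(\overline{(\pp\psi_\veps-w_\veps\psi_\veps)}\,B\psi_\veps\big)\to0\quad\text{in }L^1(Q_T),
\]
which completes \eqref{conv2}.

Finally, $w_\veps-w_\veps^\flat$ contains only frequencies above $N$. Its gradient part tends to zero in $L^2(Q_T)$ by Lemma~\ref{lem:current}. By Bernstein's inequality, its divergence-free part is bounded in $L^1_x$ by $CN^{-1}\norm{\curl w_\veps}_{L^1_x}\lesssim L/N\to0$. Thus $w_\veps$, and therefore $j_\veps$, converges to $v_s$ in $L^1(Q_T)$. Interpolating with the $L^2$ bound gives \eqref{conv1}.
\end{proof}

\section{Regular solutions and well-prepared data}\label{sec:regular}

We now prove Theorem~\ref{thm:regular}. Let $\Omega_0=\curl v_s^0$.

\subsection{Local existence for the HVBK equations}
We use coordinates that move with the vortex lines. In these coordinates, the superfluid equation is parabolic along the lines.

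\begin{proof}[Proof of Theorem~\ref{thm:regular}(i)]
A regular solution is a dissipative solution with $\cD=0$, $\cR=0$, $F=F_{ns}$, $\cB=\gamma\abs{\Omega}\abs{Y_\perp}^2$, and $E_0$ equal to its initial energy. This follows from \eqref{algebra} and \eqref{transport}. Uniqueness is therefore a consequence of Theorem~\ref{thm:ws}.

For existence, let $\partial=\Omega_0\cdot\nabla$, which is skew-adjoint on $L^2_x$. For $T\le1$, set
\[
\norm{\varphi}_k^2=\norm{\varphi}_{L^\infty_tH^k_x}^2+\norm{\partial\varphi}_{L^2_tH^k_x}^2 .
\]
Fix $r>0$ so small that $\norm{\varphi}_{10}\le r$ implies $\abs{\nabla\varphi}\le\frac12$. The set $\mathcal X$ of vector fields with $\norm{\varphi}_{10}\le r$ is complete in the norm $\norm{\cdot}_1$. For $\varphi\in\mathcal X$, the map $\Phi=\mathrm{id}+\varphi$ is a diffeomorphism of $\T^3$, and $\abs{\partial\Phi}\ge\frac12\min\abs{\Omega_0}$. All bounds below are uniform over $\mathcal X$ and follow from the usual product and composition estimates in Sobolev spaces.

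Let $v_s=\Leray\big((\Phi^{-1})^*v_s^0\big)$, where $v_s^0$ is pulled back as a one-form. Its vorticity $\Omega$, the direction $\xi$, and the curvature $\mathbf n=\xi\cdot\nabla\xi$ satisfy
\[
\Omega\circ\Phi=\frac{\partial\Phi}{\det\nabla\Phi},\qquad \xi\circ\Phi=\frac{\partial\Phi}{\abs{\partial\Phi}},\qquad \mathbf n\circ\Phi=\frac{(\partial^2\Phi)_\perp}{\abs{\partial\Phi}^2},
\]
where $\perp$ refers to $\xi\circ\Phi$. Thus $\Omega$ and $\xi$ are bounded in $L^\infty_tH^9_x$, and $\mathbf n$ is bounded in $L^2_tH^9_x$. Since the mean of $v_s$ is bounded, the Biot-Savart law bounds $v_s$ in $L^\infty_tH^{10}_x$.

The force \eqref{MF} depends on $\curl\xi$ only through $(\curl\xi)_\perp=\xi\times\mathbf n$. It is therefore an affine function of $v_n$, with a linear part bounded in $L^\infty_tH^9_x$ and a source bounded in $L^2_tH^9_x$. For small $T$, the Navier-Stokes equation in \eqref{HVBK} with datum $v_n^0$ then has a unique solution $v_n$, bounded in $L^\infty_tH^{10}_x$. We define $\Phi'=\mathrm{id}+\varphi'$ by
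\begin{equation}\label{lagr}
\partial_t\Phi'=\mathcal A\,\partial^2\Phi'+G,\qquad \varphi'(0)=0,
\end{equation}
where
\[
\mathcal Az=\frac{\beta}{\abs{\partial\Phi}^2}\big(\alpha z+(1-\alpha')(\xi\circ\Phi)\times z\big),\qquad G=\big((1-\alpha')v_s+\alpha'v_n+\alpha\,\xi\times(v_n-v_s)\big)\circ\Phi .
\]
Both $\mathcal A$ and $G$ are bounded in $L^\infty_tH^9_x\cap L^2_tH^{10}_x$. Moreover, $\mathcal Az\cdot z\ge\abs{z}^2/C$, because $\alpha\beta>0$.

Consider the linear equation $\partial_t\theta=\mathcal A\partial^2\theta+f$ with $\theta(0)=0$, and let $k\in\{1,10\}$. For a multi-index $\abs{\mu}\le k$,
\[
\norm{\nabla^\mu(\mathcal A\partial^2\theta)-\partial(\mathcal A\nabla^\mu\partial\theta)}_{L^2_x}\lesssim\norm{\mathcal A}_{H^{10}_x}\norm{\partial\theta}_{H^k_x},\qquad \norm{\partial\nabla^\mu\theta-\nabla^\mu\partial\theta}_{L^2_x}\lesssim\norm{\theta}_{H^k_x}.
\]
Applying $\nabla^\mu$ to the equation, testing with $\nabla^\mu\theta$, and summing over $\mu$, we obtain
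\[
\frac{d}{dt}\norm{\theta}_{H^k_x}^2+\frac1C\norm{\partial\theta}_{H^k_x}^2\le C\big(1+\norm{\mathcal A}_{H^{10}_x}^2\big)\norm{\theta}_{H^k_x}^2+2\norm{f}_{H^k_x}\norm{\theta}_{H^k_x}.
\]
Consequently,
\begin{equation}\label{linear}
\norm{\theta}_k\lesssim T^{1/2}\norm{f}_{L^2_tH^k_x}.
\end{equation}
The same estimate holds after adding a vanishing viscosity, so the linear equation has a unique solution. Taking $k=10$ and $f=\mathcal A\partial\Omega_0+G$, we see that $\varphi\mapsto\varphi'$ maps $\mathcal X$ into itself when $T$ is small.

Now consider two elements of $\mathcal X$ at distance $\epsilon$ in $\norm{\cdot}_1$. The corresponding differences of $\Omega$ and $\xi$ are $O(\epsilon)$ in $L^\infty_tL^2_x$. The difference of $v_s$ is $O(\epsilon)$ in $L^\infty_tH^1_x$, and that of $\mathbf n$ is $O(\epsilon)$ in $L^2(Q_T)$. By the $H^1$ energy estimate for the Navier-Stokes equation, the difference of $v_n$ is $O(\epsilon)$ in $L^\infty_tH^1_x$. Hence the differences of $\mathcal A$ and $G$ are $O(\epsilon)$ in $L^2_tH^1_x$. Since $\partial^2\Phi'$ is bounded in $L^\infty_tW^{1,\infty}_x$, estimate \eqref{linear} with $k=1$ shows that the map is a contraction for small $T$.

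At the fixed point, \eqref{lagr} says that $\partial_t\Phi\circ\Phi^{-1}$ and the field $v_L$ of \eqref{vL} differ by a multiple of $\xi$. Differentiating the pull-back in time, we get
\[
\partial_tv_s=\Leray\big((\partial_t\Phi\circ\Phi^{-1})\times\Omega\big)=\Leray(v_L\times\Omega),
\]
which is \eqref{transport}. Finally, the equations give $\partial_t^k(v_s,v_n)\in L^\infty_tH^{10-2k}_x$ for $k\le4$, so the solution is regular.
\end{proof}

\subsection{Construction of the initial wavefunction}
On bounded domains, data of this kind were constructed in~\cite{BJOS12}. We give a different argument on the torus, based on the planar Gaussian analytic function (see~\cite{HKPV09}).

\begin{proof}[Proof of Theorem~\ref{thm:regular}(ii)]
We take $u_\veps^0=v_n^0$ and fix $\vartheta>0$. By Darboux's theorem, near any point we have $\Omega_0=\nabla f\times\nabla g$ for some smooth functions $f$ and $g$. After a linear change of $(f,g)$ with determinant one, $\nabla f$ and $\nabla g$ are orthogonal and of equal length at that point. Hence $\T^3$ is covered by finitely many balls, on each of which
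\[
v_s^0=\tfrac12(f_m\nabla g_m-g_m\nabla f_m)+\nabla\varphi_m,\qquad \abs{\nabla f_m}^2+\abs{\nabla g_m}^2\le2\abs{\Omega_0}+2\vartheta .
\]
Let $\sum_m\theta_m^2=1$ be a smooth partition of unity subordinate to this cover. Set $Z_m=(f_m+ig_m)/\sqrt{2\hbar}$ and $G_m(Z)=\sum_{k\ge0}c_{m,k}Z^k/\sqrt{k!}$, where the $c_{m,k}$ are independent standard complex Gaussians. Define
\[
\Psi_m=e^{i\varphi_m/\hbar-\abs{Z_m}^2/2}\,G_m(Z_m),\qquad \Psi_m'=e^{i\varphi_m/\hbar-\abs{Z_m}^2/2}\big(G_m'(Z_m)-\bar Z_mG_m(Z_m)\big).
\]
The covariance of $G_m$ is $\E[G_m(Z)\overline{G_m(W)}]=e^{Z\bar W}$. Differentiating it, we see that at each point the variables $\Psi_m,\Psi_m'$ are independent standard complex Gaussians.

Let $\Psi=\sum_m\theta_m\Psi_m$. Since $v_s^0=\hbar\Im(\bar Z_m\nabla Z_m)+\nabla\varphi_m$, we have
\[
\Xi:=(\pp-v_s^0)\Psi=-i\hbar\sum_m\big(\theta_m\Psi_m'\nabla Z_m+\Psi_m\nabla\theta_m\big).
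\]
At each point, $\Psi$ is a standard complex Gaussian. The vector $\Xi$ is a centered complex Gaussian, and it is independent of $\Psi$ because $\sum_m\theta_m\nabla\theta_m=0$. Moreover,
\[
\E\abs{\Xi}^2\le\hbar(\abs{\Omega_0}+\vartheta)+C_\vartheta\hbar^2 .
\]

Let $\veps'=\hbar\veps$ and $\psi=\Psi/\max\{\abs{\Psi},\veps'\}$. Then $\abs{(\pp-v_s^0)\psi}$ equals $\abs{\Re(\bar\Psi\Xi)}/\abs{\Psi}^2$ where $\abs{\Psi}>\veps'$, and it equals $\abs{\Xi}/\veps'$ where $\abs{\Psi}<\veps'$. As $\abs{\Psi}^2$ is exponentially distributed,
\[
\frac12\E\abs{(\pp-v_s^0)\psi}^2\le\frac12\E\abs{\Xi}^2\Big(\frac12\int_{\veps'^2}^\infty\frac{e^{-s}}{s}\,ds+1\Big)\le\beta(\abs{\Omega_0}+\vartheta)+o(1),
\]
uniformly on $\T^3$. In addition,
\[
\E\,\veps^{-2}(1-\abs{\psi}^2)^2\le\hbar^2,\qquad \E\big|j(\psi)-\abs{\psi}^2v_s^0\big|\le\E\abs{\Xi}\;\E\abs{\Psi}^{-1}\lesssim\hbar^{1/2}.
\]
Hence there is a realization for which
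\[
\int_{\T^3}\Big(\frac12\abs{(\pp-v_s^0)\psi}^2+\frac{(1-\abs{\psi}^2)^2}{2\veps^2}+\hbar^{-1/4}\big|j(\psi)-\abs{\psi}^2v_s^0\big|\Big)\le\beta\int_{\T^3}\abs{\Omega_0}+\beta\vartheta+o(1).
\]
For this realization, $j(\psi)\to v_s^0$ in $L^1_x$. The identity
\[
\frac12\abs{\pp\psi}^2=\frac12\abs{(\pp-v_s^0)\psi}^2+v_s^0\cdot\big(j(\psi)-\abs{\psi}^2v_s^0\big)+\frac12\abs{\psi}^2\abs{v_s^0}^2
\]
then gives the last condition in \eqref{prepared}, up to the error $\beta\vartheta$. Letting $\vartheta$ tend to zero sufficiently slowly with $\veps$ completes the proof.
\end{proof}

\begin{thebibliography}{dPJMW26}

\bibitem[AM15]{AM15} P.~Antonelli and P.~Marcati, \emph{Finite energy global solutions to a two-fluid model arising in superfluidity}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{10} (2015), 349--373.

\bibitem[BJOS12]{BJOS12} S.~Baldo, R.~L. Jerrard, G.~Orlandi, and H.~M. Soner, \emph{Convergence of Ginzburg-Landau functionals in three-dimensional superconductivity}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 699--752.

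\bibitem[BK61]{BK61} I.~L. Bekarevich and I.~M. Khalatnikov, \emph{Phenomenological derivation of the equations of vortex motion in He II}, Sov. Phys. JETP \textbf{13} (1961), 643--646.

\bibitem[BDS11]{BDS11} Y.~Brenier, C.~De~Lellis, and L.~Sz\'ekelyhidi, Jr., \emph{Weak-strong uniqueness for measure-valued solutions}, Comm. Math. Phys. \textbf{305} (2011), 351--361.

\bibitem[BD18]{BD18} Y.~Brenier and X.~Duan, \emph{From conservative to dissipative systems through quadratic change of time, with application to the curve-shortening flow}, Arch. Ration. Mech. Anal. \textbf{227} (2018), 545--565.

\bibitem[dPJMW26]{dPJMW26} M.~del Pino, R.~Juneman, M.~Musso, and J.~Wei, \emph{On the vortex filament conjecture for the Gross-Pitaevskii equation}, arXiv:2609.13078.

\bibitem[DS18]{DS18} M.~Duerinckx and S.~Serfaty, \emph{Mean-field dynamics for Ginzburg-Landau vortices with pinning and forcing}, Ann. PDE \textbf{4} (2018), Paper No.~19.

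\bibitem[FGT81]{FGT81} C.~Foias, C.~Guillop\'e, and R.~Temam, \emph{New a priori estimates for Navier-Stokes equations in dimension 3}, Comm. Partial Differential Equations \textbf{6} (1981), 329--359.

\bibitem[HV56]{HV56} H.~E. Hall and W.~F. Vinen, \emph{The rotation of liquid helium II. II. The theory of mutual friction in uniformly rotating helium II}, Proc. Roy. Soc. London Ser. A \textbf{238} (1956), 215--234.

\bibitem[Hol01]{Hol01} D.~D. Holm, \emph{Introduction to HVBK dynamics}, in Quantized Vortex Dynamics and Superfluid Turbulence, Lecture Notes in Physics 571, Springer, 2001.

\bibitem[HKPV09]{HKPV09} J.~B. Hough, M.~Krishnapur, Y.~Peres, and B.~Vir\'ag, \emph{Zeros of Gaussian Analytic Functions and Determinantal Point Processes}, Amer. Math. Soc., 2009.

\bibitem[JJK23]{JJKa} J.~Jang, P.~C. Jayanti, and I.~Kukavica, \emph{Small-data global existence of solutions for the Pitaevskii model of superfluidity}, arXiv:2305.12496.

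\bibitem[JJK24]{JJKb} J.~Jang, P.~C. Jayanti, and I.~Kukavica, \emph{On the mass transfer in the 3D Pitaevskii model}, J. Math. Fluid Mech. \textbf{26} (2024), Paper No.~43; arXiv:2310.06305.

\bibitem[Jay24]{Jay24} P.~C. Jayanti, \emph{Local-in-time analytic solutions for an inviscid model of superfluidity in 3D}, arXiv:2409.09404.

\bibitem[JT21]{JT21} P.~C. Jayanti and K.~Trivisa, \emph{Global regularity of the 2D HVBK equations}, J. Nonlinear Sci. \textbf{31} (2021); arXiv:2001.09119.

\bibitem[JT22a]{JT22a} P.~C. Jayanti and K.~Trivisa, \emph{Local existence of solutions to a Navier-Stokes-nonlinear-Schr\"odinger model of superfluidity}, J. Math. Fluid Mech. \textbf{24} (2022), Paper No.~46.

\bibitem[JT22b]{JT22b} P.~C. Jayanti and K.~Trivisa, \emph{Uniqueness in a Navier-Stokes-nonlinear-Schr\"odinger model of superfluidity}, Nonlinearity \textbf{35} (2022); arXiv:2109.14083.

\bibitem[JS15]{JS15} R.~L. Jerrard and D.~Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 1487--1515.

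\bibitem[KMMS09]{KMMS09} M.~Kurzke, C.~Melcher, R.~Moser, and D.~Spirn, \emph{Dynamics for Ginzburg-Landau vortices under a mixed flow}, Indiana Univ. Math. J. \textbf{58} (2009), 2597--2621.

\bibitem[Mio09]{Mio09} E.~Miot, \emph{Dynamics of vortices for the complex Ginzburg-Landau equation}, Anal. PDE \textbf{2} (2009), 159--186.

\bibitem[Pit59]{Pit59} L.~P. Pitaevskii, \emph{Phenomenological theory of superfluidity near the $\lambda$ point}, Sov. Phys. JETP \textbf{8} (1959), 282--287.

\bibitem[SS04a]{SS04a} E.~Sandier and S.~Serfaty, \emph{A product-estimate for Ginzburg-Landau and corollaries}, J. Funct. Anal. \textbf{211} (2004), 219--244.

\bibitem[SS04b]{SS04b} E.~Sandier and S.~Serfaty, \emph{Gamma-convergence of gradient flows with applications to Ginzburg-Landau}, Comm. Pure Appl. Math. \textbf{57} (2004), 1627--1672.

\bibitem[Sch85]{Sch85} K.~W. Schwarz, \emph{Three-dimensional vortex dynamics in superfluid $^4$He: Line-line and line-boundary interactions}, Phys. Rev. B \textbf{31} (1985), 5782--5804.

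\bibitem[Ser17]{Ser17} S.~Serfaty, \emph{Mean field limits of the Gross-Pitaevskii and parabolic Ginzburg-Landau equations}, J. Amer. Math. Soc. \textbf{30} (2017), 713--768.

\end{thebibliography}

\end{document}
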